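\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{case}{Case}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\JCL{J_{\mathrm{CL}}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Time-dependent Child--Langmuir law]{A maximum principle approach to the time-dependent Child--Langmuir law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by a question in vacuum electronics, we study the one-dimensional Vlasov--Poisson system for a diode whose emission and voltage may depend on time. We prove that if the electrons are emitted at rest, then the mean current never exceeds the stationary Child--Langmuir current at the peak voltage. This establishes the conjecture of Griswold, Fisch, and Wurtele for continuously distributed charge. We obtain sharp analogues for relativistic diodes and for converging cylindrical and spherical diodes. We also show that emission at rest is essential: for every $v_0>0$, there are time-periodic solutions with a given constant voltage, emission speeds below $v_0$, and arbitrarily large mean current.
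\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
Motivated by the problem of deciding whether modulated emission can increase the current carried by a vacuum diode \cite{CR, GF, GFW1, GFW2}, we use a maximum principle to obtain sharp bounds for solutions to the \emph{time-dependent} Vlasov--Poisson system,
\begin{equation}
\label{eq:VP}
\begin{cases}
f_t+vf_x+Ef_v=0, & 0<x<1,\ v\in\RR,\ t>0,\\
E_x=\rho:=\int_\RR f\,dv, & 0<x<1,\ t>0,\\
\int_0^1E(x,t)\,dx=U(t), & t>0.
\end{cases}
\end{equation}
Here $f\geq 0$ is the distribution of the electrons, $E$ is their acceleration, $U$ is the applied voltage, and all physical constants equal one. Electrons are emitted only by the \emph{cathode}, $x=0$. They are absorbed when they come back to the cathode or reach the \emph{anode}, $x=1$. We denote by $Q(t)$ the charge collected by the anode up to time $t$, and call
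\[
\bar J:=\limsup_{t\to\infty}Q(t)/t
\]
the \emph{mean current}. By the law of Child and Langmuir \cite{Child, Langmuir}, the largest current in a \emph{stationary} flow with voltage $V>0$ and with electrons emitted at rest is
\begin{equation}
\label{eq:CL}
\JCL(V):=\frac{4\sqrt2}{9}\,V^{3/2}.
\end{equation}
The instantaneous current of a time-dependent flow can be much larger. Griswold, Fisch, and Wurtele \cite{GFW1, GFW2} conjectured that the mean current at constant voltage is nevertheless at most $\JCL(V)$. For a variable voltage, the corresponding formulation takes $V$ to be the peak value \cite{GF}.

\subsection{Summary of main results}
\label{subsec:Summary}
We work with solutions to \eqref{eq:VP} which are superpositions of particle trajectories, and call them \emph{flows}. The precise notion is given in Definition \ref{defn:Flow}. Its main features are that (i) the emission is arbitrary and may include instantaneous bursts, (ii) trajectories may cross, turn around, and return to the cathode, and (iii) the charge in the gap has no atoms at almost every time. No sign is imposed on the field at the cathode. Our first result proves the conjecture for all such flows, and in a form that holds on every finite time interval.

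\begin{thm}[Child--Langmuir bound for time-dependent flows]
\label{thm:Main}
Let $V>0$. Consider a flow with $U\leq V$ in which all electrons are emitted at rest, and let $m_0$ be the charge in the gap at time zero. Then
\begin{equation}
\label{eq:Main}
Q(t)\leq m_0+\JCL(V)\,t,\quad\forall\,t\geq 0.
\end{equation}
In particular, $\bar J\leq\JCL(V)$.
\end{thm}

The same principle applies to relativistic electrons and to diodes whose cross-section decreases toward the anode. These models are specified in Hypothesis \ref{hyp:General}. For each of them, $\mathcal V(J)$ denotes the voltage of the stationary flow with current $J$, zero emission speed, and zero field at the cathode; see \eqref{eq:VJ}.

\begin{thm}[Sharp bound for relativistic and converging diodes]
\label{thm:General}
Assume Hypothesis \ref{hyp:General}, and let $J>0$. Consider a flow which starts from an empty gap, in which all electrons are emitted at rest, and for which $E(0,t)\geq 0$ and $U(t)\leq\mathcal V(J)$ for all $t$. Then $Q(t)\leq Jt$ for all $t\geq 0$.
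\end{thm}

We now return to \eqref{eq:VP} and allow positive emission speeds. When the emitted current is bounded, the Child--Langmuir bound is recovered as these speeds tend to zero.

\begin{thm}[Logarithmic bound for positive emission speeds]
\label{thm:Log}
Let $V$, $v_0$, and $j$ be positive constants. Consider a flow with $U\leq V$ and with emission speeds at most $v_0$, in which the charge emitted during any time interval is at most $j$ times its length. Then
\[
\bar J\leq\frac{4\sqrt2}{9}\left(\sqrt{V+v_0^2\log_+(j/v_0^3)}+5v_0\right)^3.
\]
\end{thm}

One might expect the dependence on $j$ to be removable, since excess charge is turned back near the cathode. This is false, however small $v_0$ may be.

\begin{thm}[Arbitrarily large mean current for positive emission speeds]
\label{thm:Unbounded}
Let $V$, $v_0$, and $J$ be positive constants. Then there is a bounded, time-periodic solution $f$ to \eqref{eq:VP}, with $E$ Lipschitz continuous in $x$, such that $U\equiv V$, all emission speeds are less than $v_0$, and $\bar J\geq J$.
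\end{thm}

The difficulty in Theorem \ref{thm:Main} is that the energy of an individual electron is not conserved, whereas the derivation of \eqref{eq:CL} rests on that conservation law. We use instead the first moment of the charge that remains in the gap after the foremost $q$ units have been discarded. Crossings of trajectories can only decelerate this moment. As a result, a single function of time obeys a family of Volterra inequalities, indexed by $q$, in which the emission no longer appears. These inequalities admit a maximum principle, and the stationary flow supplies the barrier.

To prove Theorem \ref{thm:Unbounded}, we arrange that no electron is emitted or returns during many short time intervals. In each of these intervals, we raise a thin layer of charge from the cathode and let it fall back. The layer acts on the rest of the flow exactly as an additional voltage of order $v_0^2$, and the construction can be repeated any number of times.

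\begin{exmp}[Stationary planar flow]
Suppose that charge is emitted at rest at the constant rate $J$, and that an electron of age $\tau$ is located at $J\tau^3/6$. Then $E=(6J^2x)^{1/3}$ and $Q(t)=Jt$, and the voltage equals $V$ precisely when $J=\JCL(V)$. Hence the coefficient of $t$ in \eqref{eq:Main} is optimal.
\end{exmp}

\begin{exmp}[Relativistic, cylindrical, and spherical diodes]
Theorem \ref{thm:General} bounds the mean current of a planar relativistic diode by the value found by Jory and Trivelpiece \cite{JT}. For coaxial cylinders or concentric spheres with the cathode outside, it bounds the mean current by the values of Langmuir and Blodgett \cite{LB1, LB2}. In each case the stationary flow carries the limiting current.
\end{exmp}

\subsection{Connections with previous research on space-charge-limited currents}
The stationary problem for \eqref{eq:VP} was studied by Greengard and Raviart \cite{GR}, and Degond and Raviart \cite{DR} derived \eqref{eq:CL} from it in the limit of small emission speeds. For electrons emitted with a single speed $v_0>0$, the largest stationary current without reflection is Jaff\'e's value, $\frac29(v_0+\sqrt{v_0^2+2V})^3$ \cite{Jaffe}.

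The closest predecessor of Theorem \ref{thm:Main} is \cite{GFW1}. There the conjecture was supported by particle simulations, and an upper bound of about $2.45\,\JCL(V)$ was obtained. We know of no earlier proof of the sharp bound. Zhu and Ang \cite{ZA} found that $\JCL(V)$ can be exceeded when the gap contains only a few indivisible sheets of charge. To exclude this effect of discreteness, the conjecture was restricted in \cite{GFW2} to flows with $E(0,t)\geq 0$. Theorem \ref{thm:Main} shows that the restriction is unnecessary for continuously distributed charge, and Remark \ref{rmk:Sheets} bounds the effect of discreteness. Caflisch and Rosin \cite{CR} computed flows with variable voltage whose mean current exceeds the time average of the stationary limit. As Griswold and Fisch \cite{GF} observed, this does not contradict a bound in terms of the peak voltage. Further numerical evidence, including the relativistic case, is given in \cite{Rel}.

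For positive emission speeds, excessive emission produces an oscillating virtual cathode \cite{BB}. It has been argued that the transmitted current of a monoenergetic beam remains limited, however large the emitted current \cite{PBK}. Theorem \ref{thm:Unbounded} shows that no such limit exists when the distribution of emission speeds below $v_0$ may vary in time.

Several of our tools are classical. The description of a diode by its trajectories and its total current goes back to Llewellyn \cite{Llewellyn} and is also used in \cite{BB, CR}. Ordering particles by position is a standard device in one-dimensional gas dynamics; see \cite{BGSW}. The layers in Section \ref{sec:Large} are water-bag equilibria viewed in an accelerated frame. Existence and uniqueness for \eqref{eq:VP} with bounded inflow are due to Bostan \cite{Bostan}.

\subsection{Extensions and future work}
Our results leave several questions open. The flows in Theorem \ref{thm:Unbounded} use a range of emission speeds, and we do not know whether Jaff\'e's value bounds the mean current when all emission speeds are equal. We do not treat cylindrical or spherical diodes with the cathode inside. For indivisible sheets with $E(0,t)\geq 0$, we obtain only the bound in Remark \ref{rmk:Sheets}. Finally, our arguments are one-dimensional and do not cover emission which varies along the cathode \cite{LLC}.

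\subsection{Outline of the article}
In Section \ref{sec:Flows}, we define flows and the subclass of regular flows. Section \ref{sec:Upper} contains the a priori estimate and the proofs of Theorems \ref{thm:Main}, \ref{thm:General}, and \ref{thm:Log}. We prove Theorem \ref{thm:Unbounded} in Section \ref{sec:Large}. The properties of regular flows needed there are established in Appendix \ref{app:Regular}.

\subsection{Notation and conventions}
We write $a_+:=\max\{a,0\}$ and $\log_+a:=(\log a)_+$, and denote the indicator function of a set $S$ by $\one_S$. Charge is counted as a positive quantity. Weak convergence of bounded functions always means weak-$*$ convergence in $L^\infty$. We consider the planar, nonrelativistic system \eqref{eq:VP} except where Hypothesis \ref{hyp:General} is invoked.

\section{Electron flows and conditions on the emission}
\label{sec:Flows}
We introduce the solutions to which our upper bounds apply in Section \ref{subsec:Flows}, and the more regular solutions used for Theorem \ref{thm:Unbounded} in Section \ref{subsec:Regular}.

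\subsection{Flows}
\label{subsec:Flows}
It is convenient to regard an electron as resting at the cathode before it is emitted, and as resting at an electrode after it is absorbed there.

\begin{defn}[Flow]
\label{defn:Flow}
Let $U$ be measurable and locally bounded on $[0,\infty)$. A \emph{flow} consists of a measure space $(\Omega,\mu)$, times $0\leq t^-_\omega<t^+_\omega\leq\infty$, and continuous paths $X_\omega:[0,\infty)\to[0,1]$, all measurable in $\omega\in\Omega$, with the following properties.
\begin{enumerate}
\item For every $t$, we have $\mu\{t^-_\omega\leq t\}<\infty$.
\item On $(t^-_\omega,t^+_\omega)$ the electron $\omega$ is \emph{in flight}, that is, $0<X_\omega<1$. On $[t_\omega^+,\infty)$ the path is identically $0$ (the electron has \emph{returned}) or identically $1$ (it has been \emph{collected}).
\item Either $X_\omega=0$ on $[0,t^-_\omega]$ (the electron is \emph{emitted}), or $t^-_\omega=0$ and $0<X_\omega(0)<1$. The electrons of the second kind have total charge $m_0$.
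\item For almost every $t$, the function
\[
N(x,t):=\mu\{X_\omega(t)>x\},\quad 0\leq x<1,
\]
is continuous in $x$.
\item On $(t^-_\omega,t^+_\omega)$, we have $X_\omega\in W^{2,\infty}_{\mathrm{loc}}$ and $\ddot X_\omega=E(X_\omega,t)$ almost everywhere, where
\begin{equation}
\label{eq:Field}
E(x,t):=U(t)+\int_0^1N(y,t)\,dy-N(x,t).
\end{equation}
\end{enumerate}
\end{defn}

Formula \eqref{eq:Field} solves the last two equations in \eqref{eq:VP}. Since $E$ is bounded on bounded time intervals, $\dot X_\omega$ has a right limit at $t^-_\omega$. For an emitted electron, this limit is its \emph{emission speed}. The collected charge is $Q(t)=\mu\{X_\omega(t)=1\}=N(1-,t)$, and
\begin{equation}
\label{eq:Moment}
Q(t)\leq\int_0^1N(x,t)\,dx=\int_\Omega X_\omega(t)\,d\mu.
\end{equation}
The right-hand side of \eqref{eq:Moment} is continuous in $t$, and it is at most $m_0$ when $t=0$.

The models covered by Theorem \ref{thm:General} are the following.

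\begin{hyp}[Relativistic and converging diodes]
\label{hyp:General}
Let $\alpha:[0,1]\to(0,\infty)$ be Lipschitz and nondecreasing. Let $w:\RR\to\RR$ be Lipschitz and strictly increasing, with $w(0)=0$. Condition (5) in Definition \ref{defn:Flow} is replaced by
\[
\dot X_\omega=w(p_\omega),\quad\dot p_\omega=E(X_\omega,t),\quad E(x,t):=\alpha(x)\bigl(G_0(t)-N(x,t)\bigr),
\]
where $p_\omega$ is locally Lipschitz and $G_0(t)$ is determined by $\int_0^1E\,dx=U(t)$.
\end{hyp}

Here $1/\alpha$ is the area of the cross-section, and relativistic motion corresponds to $w(p)=p/\sqrt{1+p^2/c^2}$. We extend $\alpha$ by $\alpha(1)$ for $x>1$. The stationary flow with current $J$ is described, in terms of the age $\tau$ of an electron, by
\begin{equation}
\label{eq:Steady}
\xi'=w(\pi),\quad\pi'=\alpha(\xi)J\tau,\quad\xi(0)=\pi(0)=0.
\end{equation}
The function $\xi$ is strictly increasing and unbounded. If $\tau_J$ denotes its inverse, then the voltage of this flow is
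\begin{equation}
\label{eq:VJ}
\mathcal V(J):=\int_0^1\alpha(x)J\tau_J(x)\,dx.
\end{equation}
In the variable $e=J\tau$, the system \eqref{eq:Steady} reads $d\xi/de=w(\pi)/J$ and $d\pi/de=\alpha(\xi)e/J$. By comparison, $\xi$ is strictly decreasing in $J$ at each fixed $e>0$. Therefore $\mathcal V$ is strictly increasing.

\subsection{Regular flows}
\label{subsec:Regular}
Fix positive constants $T$ and $v_0$. Given a bounded, measurable $g\geq 0$ on $\Omega:=(0,T)\times(0,v_0)$, we let $d\mu:=g(s,v)\,v\,dv\,ds$. The electron $\omega=(s,v)$ is emitted at time $s$ with speed $v$.

We call a field $E$ \emph{admissible} if it is bounded, measurable in $t\in(0,T)$, and nondecreasing and uniformly Lipschitz in $x$. We extend it to $x\in\RR$ by its values at $x=0$ and $x=1$. An admissible field determines the paths $X_\omega$, and hence a function $N=N[E,g]$.

We shall use Liouville's theorem in two forms. First, the electrons in flight have a density $f$ in phase space which equals $g(\omega)$ along the trajectory of $\omega$. Second, the injective map
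\begin{equation}
\label{eq:Return}
S(s,v):=\bigl(t^+_\omega,\,|\dot X_\omega(t^+_\omega-)|\bigr),
\end{equation}
defined for the electrons that return with nonzero speed, preserves the measure $v\,dv\,ds$. If $|E|\leq B$, then integration along an interval on which $X_\omega$ is monotone gives
\begin{equation}
\label{eq:Speed}
|\dot X_\omega|\leq\bar v:=(v_0^2+2B)^{1/2}.
\end{equation}
Consequently, $N[E,g]$ is Lipschitz in $(x,t)$, with a constant depending only on $\bar v$ and $\|g\|_\infty$.

\begin{defn}[Regular flow]
Let $U\in L^\infty(0,T)$. A \emph{regular flow with data $(g,U)$} is the flow on $[0,T]$ generated by an admissible field $E$ which satisfies \eqref{eq:Field} with $N=N[E,g]$.
\end{defn}

A regular flow is thus a bounded solution to \eqref{eq:VP} with $f=0$ at time zero and with inflow $g$.

\begin{prop}[Existence, uniqueness, and weak continuity of regular flows]
\label{prop:Regular}
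For all data $(g,U)$ there is a unique regular flow. The set of $\omega\in\Omega$ which are absorbed with zero speed is Lebesgue null, and so is the set of those absorbed at any one prescribed time. If $(g_k,U_k)\to(g,U)$ weakly, then $N_k\to N$ uniformly, and the solutions to $\ddot X=E_k(X,t)$ converge in $C^1[0,T]$ to those of $\ddot X=E(X,t)$, uniformly with respect to the initial time and the initial conditions.
\end{prop}

The proof is given in Appendix \ref{app:Regular}.

\section{A priori estimates and upper bounds for the mean current}
\label{sec:Upper}
In this section, we prove Theorems \ref{thm:Main}, \ref{thm:General}, and \ref{thm:Log}. We first differentiate a minimum of moments (Lemma \ref{lem:Min}). We then derive the Volterra inequalities (Proposition \ref{prop:Apriori}) and apply a maximum principle to them.

\subsection{Second derivatives of extremal moments}
The following lemma accounts for all crossings of trajectories.

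\begin{lem}[Second derivative of a minimal moment]
\label{lem:Min}
Let $(\Omega',\mu)$ be a finite measure space. Let $Y_\omega$ be uniformly bounded, continuous functions on an open interval such that
\[
Y_\omega''\leq a_\omega+\kappa_\omega\delta_{s_\omega}
\]
in the sense of distributions, where $a_\omega(s)$ is bounded, $\kappa_\omega\geq 0$, and all quantities are jointly measurable. Assume that $b(s):=\int_{\{s_\omega\leq s\}}\kappa_\omega\,d\mu$ is Lipschitz. Let $\mathcal F$ be a family of measurable functions $\chi:\Omega'\to[0,1]$ for which
\[
M(s):=\min_{\chi\in\mathcal F}\int_{\Omega'}\chi\,Y_\omega(s)\,d\mu
\]
is always attained. Then $M$ is semiconcave. For almost every $s$, and every $\chi$ which is minimizing at $s$, we have
\begin{equation}
\label{eq:Min}
M''(s)\leq b'(s)+\int_{\Omega'}\chi\,a_\omega(s)\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
The function $M$ is continuous by dominated convergence. Let $\zeta_h(s):=h^{-2}(h-|s|)_+$. A minimizer $\chi$ at $s$ is a competitor at $s\pm h$, and so
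\[
\frac{M(s+h)+M(s-h)-2M(s)}{h^2}\leq(\zeta_h*b')(s)+\int_{\Omega'}\chi\,(\zeta_h*a_\omega)(s)\,d\mu.
\]
The right-hand side is bounded, which gives semiconcavity. By Fubini's theorem, almost every $s$ is a Lebesgue point of $b'$ and of $a_\omega$ for $\mu$-almost every $\omega$. Letting $h\downarrow0$ yields \eqref{eq:Min}.
\end{proof}

The singular part of the second derivative of a semiconcave function is nonpositive. Upper bounds deduced from \eqref{eq:Min} may therefore be integrated.

\subsection{An a priori estimate for the total moment}
Let $V>0$ and $U\leq V$. We define the continuous function
\begin{equation}
\label{eq:G}
G(t):=V+\int_0^1N(x,t)\,dx.
\end{equation}
By \eqref{eq:Field} and \eqref{eq:Moment}, we have
\begin{equation}
\label{eq:GProperties}
E\leq G-N,\quad Q\leq G-V,\quad G(0)\leq V+m_0.
\end{equation}

\begin{prop}[Volterra inequalities]
\label{prop:Apriori}
Assume the hypotheses of Theorem \ref{thm:Log}, or else those of Theorem \ref{thm:Main}, in which case we set $v_0:=0$. For every $t>0$ and $q\geq m_0$, there is a bounded function $m:[0,t]\to[0,\infty)$ such that
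\begin{equation}
\label{eq:Apriori}
G(t)-V-q\leq\int_0^tm(s)\Bigl[v_0+(t-s)\Bigl(G(s)-q-\frac{m(s)}2\Bigr)\Bigr]ds.
\end{equation}
If $v_0>0$, then $m(0)=0$ and $m$ has Lipschitz constant at most $j$. If $v_0=0$, then
\begin{equation}
\label{eq:AprioriCold}
G(t)-V-q\leq\frac12\int_0^t(t-s)\bigl(G(s)-q\bigr)_+^2\,ds.
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega':=\{X_\omega(t)>0\}$. This set has finite charge and contains no electron that has returned by time $t$. For $0\leq s\leq t$, define
\begin{gather*}
\tilde N(x,s):=\mu\{\omega\in\Omega':X_\omega(s)>x\},\\
n(s):=\mu\{\omega\in\Omega':t^-_\omega\leq s\},\qquad m(s):=(n(s)-q)_+.
\end{gather*}
Then $\tilde N\leq N$, with equality at $s=t$. Moreover, $\tilde N(1-,s)=Q(s)$, and $\tilde N(0,s)=n(s)$ for all but countably many $s$. The function $\tilde N(\cdot,s)$ is continuous whenever $N(\cdot,s)$ is. The stated properties of $m$ follow from the bound on the emitted current and from $q\geq m_0$.

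Let $\mathcal F$ consist of all $\chi:\Omega'\to[0,1]$ with $\int(1-\chi)\,d\mu\leq q$. For $\chi\in\mathcal F$,
\[
\int_{\Omega'}\chi\,X_\omega(s)\,d\mu=\int_0^1\!\int_{\Omega'\cap\{X_\omega(s)>x\}}\chi\,d\mu\,dx\geq\int_0^1\bigl(\tilde N(x,s)-q\bigr)_+\,dx=:M(s).
\]
Equality holds when $1-\chi$ selects the foremost $\min\{q,\mu(\Omega')\}$ units of charge. Thus $M$ is the minimal moment, and
\begin{equation}
\label{eq:MLower}
M(t)\geq G(t)-V-q.
\end{equation}
The velocity of an electron in $\Omega'$ jumps upward by at most $v_0$ at emission, and does not jump upward at collection. Hence Lemma \ref{lem:Min} applies on $(0,t)$ with $Y_\omega=X_\omega$. We take $a_\omega=E(X_\omega,\cdot)$ during flight and $a_\omega=0$ otherwise, and $b$ differs from $v_0n$ by a constant.

\begin{claim}
\label{claim:M}
For almost every $s\in(0,t)$, we have $M''\leq(v_0m)'+m\,(G-q-m/2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:M}]
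If $n(s)\leq q$, then $M$ and $m$ vanish on $[0,s]$. We may therefore assume that $\tilde N(0,s)=n(s)>q$ and that $\tilde N(\cdot,s)$ is continuous. Consider the electrons in flight on which the minimizer $\chi$ equals one. The map $\omega\mapsto\tilde N(X_\omega(s),s)$ carries their charge to Lebesgue measure on $[\max\{q,Q(s)\},n(s)]$. By \eqref{eq:GProperties}, we have $E\leq G-\tilde N$ and $G\geq Q$, so that
\[
\int_{\Omega'}\chi\,a_\omega(s)\,d\mu\leq\int_{\max\{q,Q(s)\}}^{n(s)}\bigl(G(s)-r\bigr)dr\leq\int_q^{n(s)}\bigl(G(s)-r\bigr)dr.
\]
The last integral equals $m\,(G-q-m/2)$, and the claim follows from \eqref{eq:Min}.
\end{proof}

Since $q\geq m_0$, the indicator function of the emitted electrons belongs to $\mathcal F$. It gives $0\leq M(s)=O(s^2)$ as $s\downarrow0$, and so $M(0)=M'(0+)=0$. Integrating Claim \ref{claim:M} twice and using \eqref{eq:MLower}, we obtain \eqref{eq:Apriori}. Finally, \eqref{eq:AprioriCold} follows from
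\begin{equation}
\label{eq:Young}
m\,(z-m/2)\leq z_+^2/2,\quad\forall\,m\geq 0,\ z\in\RR.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Maximum principle and its applications}
\label{subsec:MaxPrinciple}
The right-hand side of \eqref{eq:AprioriCold} is monotone in $G$. We may therefore compare $G$ with a linear barrier at a first point of contact.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $L:=4V/3$, so that $\JCL(V)^2=L^3/6$. Fix $J>\JCL(V)$ and $\eta>0$. We claim that
\begin{equation}
\label{eq:Barrier}
G(t)<m_0+V+\eta+Jt,\quad\forall\,t\geq 0.
\end{equation}
This holds at $t=0$ by \eqref{eq:GProperties}. If it fails, let $t>0$ be the first time of equality, and set
\[
\ell:=\min\{L,\,V+\eta+Jt\},\qquad q:=G(t)-\ell\geq m_0.
\]
Then $G(t-\sigma)-q\leq\ell-J\sigma$ for $0\leq\sigma\leq t$, and \eqref{eq:AprioriCold} gives
\begin{equation}
\label{eq:Contact}
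\ell-V\leq\frac12\int_0^t\sigma(\ell-J\sigma)_+^2\,d\sigma\leq\min\Bigl\{\frac{\ell^4}{24J^2},\,\frac{\ell^2t^2}4\Bigr\}.
\end{equation}

\begin{case}[$\ell=L$]
Since $L-V=L/4$, the first bound in \eqref{eq:Contact} yields $J^2\leq L^3/6$.
\end{case}

\begin{case}[$\ell<L$]
Now $Jt<\ell-V<L/4$. The second bound in \eqref{eq:Contact} yields $4J<L^2t$, and hence $J^2<L^3/16$.
\end{case}

Both cases contradict the choice of $J$, and so \eqref{eq:Barrier} holds. Letting $\eta\downarrow0$ and $J\downarrow\JCL(V)$, and using $Q\leq G-V$, we obtain \eqref{eq:Main}.
\end{proof}

\begin{rmk}[Indivisible sheets]
\label{rmk:Sheets}
Suppose that, in place of condition (4) in Definition \ref{defn:Flow}, the charge in flight may have atoms of size at most $\eps$, each accelerated by the mean of the fields on its two sides. In the proof of Claim \ref{claim:M}, an atom corresponds to a jump of $\tilde N$ across an interval $[r_1,r_2]$. Its acceleration is at most $G-(r_1+r_2)/2\leq G+\eps/2-r$ for every $r\in[r_1,r_2]$. Hence Theorem \ref{thm:Main} remains true with $\JCL(V+\eps/2)$ in place of $\JCL(V)$.
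\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:Log}]
Set
\[
A:=\bigl(V+v_0^2\log_+(j/v_0^3)\bigr)^{1/2},\quad L:=\tfrac43(A+5v_0)^2,\quad J:=(L^3/6)^{1/2}.
\]
It suffices to prove that $G(t)<m_0+L+Jt$ for all $t$. This holds at $t=0$. Suppose that $t$ is a first time of equality, and apply \eqref{eq:Apriori} with $q:=G(t)-L$. Extend $m$ by zero to negative times, and let $\eps:=(v_0/j)^{1/2}$. Since $m(t-\sigma)\leq m(t-\sigma-\eps)+j\eps$, we have
\[
v_0\int_0^\infty m(t-\sigma)\,d\sigma\leq v_0^2+\int_0^\infty\sigma k(\sigma)\,m(t-\sigma)\,d\sigma,\quad k(\sigma):=\frac{2v_0}\sigma\one_{\{\sigma>\eps\}}.
\]
Together with \eqref{eq:Young}, this gives
\[
L-V\leq v_0^2+\frac12\int_0^\infty\sigma\bigl(L-J\sigma+k(\sigma)\bigr)_+^2\,d\sigma.
\]
Let $\sigma_0:=L/J=(6/L)^{1/2}$. The integrand vanishes for $\sigma\geq2\sigma_0$, because $v_0\leq L\sigma_0$. Using $(z+k)_+^2\leq z_+^2+2kz_+ +k^2$ on $(0,2\sigma_0)$, we obtain
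\[
L-V\leq v_0^2+\frac L4+v_0\sqrt{6L}+v_0^2\log_+\frac{24j}{Lv_0}.
\]
As $L\geq24v_0^2$, it follows that $(A+5v_0)^2\leq A^2+v_0^2+\sqrt8\,v_0(A+5v_0)$, which is false.
\end{proof}

\subsection{Relativistic and converging diodes}
Under Hypothesis \ref{hyp:General}, the acceleration is no longer an affine function of $N$. We use the sign of the field to compare individual trajectories instead.

\begin{proof}[Proof of Theorem \ref{thm:General}]
Since $\mathcal V$ is strictly increasing, it is enough to prove the conclusion when $U\leq V$ for some $V<\mathcal V(J)$.

\setcounter{step}{0}
\begin{step}[Trajectories are ordered]
Because $E(0,t)\geq0$, the field is nonnegative and nondecreasing in $x$. In particular, no electron returns. Set $p_\omega:=0$ before emission, and suppose that $X_{\omega'}(s)<X_\omega(s)<1$. Both paths start at zero, so there is a time $s'\leq s$ at which $X_{\omega'}<X_\omega$ and $p_{\omega'}<p_\omega$. From then on, $\dot p_{\omega'}\leq\dot p_\omega$ as long as $X_{\omega'}<X_\omega<1$. The distance between the two electrons therefore increases until $\omega$ is collected. It follows that, of any two paths, one lies above the other at all times.
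\end{step}

\begin{step}[Comparison with the stationary flow]
Let $c_0:=J\tau_J(1)$, and suppose that $G_0(s)\leq c_0+Js$ on $[0,t]$. We claim that
\begin{equation}
\label{eq:NCompare}
N(x,t)\leq c_0+Jt-J\tau_J(x),\quad 0\leq x<1.
\end{equation}
The right-hand side is nonnegative, so we may assume that $N(x,t)>0$. For each $\omega$ with $X_\omega(t)>x$, let
\[
q_\omega:=\mu\{\omega':X_{\omega'}\geq X_\omega\hbox{ on }[0,t]\}.
\]
By Step 1, the paths on $[0,t]$ are ordered in the same way as their integrals over $[0,t]$. Hence $\sup_\omega q_\omega\geq N(x,t)$. By condition (4) in Definition \ref{defn:Flow}, we also have $N(X_\omega(s),s)\geq q_\omega$ for almost every $s\leq t$ during the flight of $\omega$. Therefore
\[
\dot p_\omega\leq\alpha(X_\omega)e(s),\quad\hbox{where }e(s):=(c_0+Js-q_\omega)_+.
\]
By \eqref{eq:Steady}, the pair $(\xi,\pi)$ evaluated at $e(s)/J$ is a nonnegative solution to the corresponding system with equality. Since $\alpha$ and $w$ are Lipschitz and nondecreasing, the comparison principle for cooperative systems gives $x<X_\omega(t)\leq\xi(e(t)/J)$. Thus $q_\omega<c_0+Jt-J\tau_J(x)$, and \eqref{eq:NCompare} follows.
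\end{step}

\begin{step}[Maximum principle]
Define the continuous function $G\geq G_0$ by $\int_0^1\alpha\,(G-N)\,dx=V$. Since $V<\mathcal V(J)\leq c_0\int_0^1\alpha\,dx$, we have $G(0)<c_0$. At a first time with $G(t)=c_0+Jt$, inequality \eqref{eq:NCompare} would give $V\geq\mathcal V(J)$. No such time exists, and so \eqref{eq:NCompare} holds for all $t$. Letting $x\uparrow1$, we obtain $Q(t)\leq Jt$.
\end{step}
This completes the proof.
\end{proof}

\section{Existence of flows with arbitrarily large mean current}
\label{sec:Large}
In this section, we prove Theorem \ref{thm:Unbounded}. We fix $V>0$ and $v_0>0$, and set
\[
T:=2,\quad I:=[1,2],\quad\delta:=v_0^2/50.
\]
For a regular flow, \eqref{eq:Field} gives $E(0,t)=U(t)-W(t)$, where
\[
W(t):=N(0,t)-\int_0^1N(x,t)\,dx=\int_0^1(1-x)\rho(x,t)\,dx.
\]
We say that a regular flow on $[0,2]$ has \emph{excess voltage $K\geq0$} if
\begin{equation}
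\label{eq:Excess}
U=V+K\one_I\quad\hbox{and}\quad W>V+K+v_0^2\hbox{ on }I.
\end{equation}
We first construct flows which collect a large charge by means of a large excess voltage (Lemma \ref{lem:Base}). We then remove the excess in steps of size $\delta$ (Proposition \ref{prop:Reduce}).

\subsection{Flows with a large excess voltage}
Mutual repulsion limits the amount of charge that can remain in the gap for a given length of time.

\begin{lem}[Residence estimate]
\label{lem:Residence}
In any flow, the electrons which are in flight throughout a time interval of length $\tau$ have total charge at most $24/\tau^2$.
\end{lem}

\begin{proof}
Let $m$ be their charge, and let $H(s):=\iint|X_\omega(s)-X_{\omega'}(s)|\,d\mu\,d\mu$, where the integral is taken over pairs of these electrons. Then $0\leq H\leq m^2$. The difference of the field at two points is the charge between them. Hence, in the sense of distributions,
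\[
H''\geq\iint|E(X_\omega,s)-E(X_{\omega'},s)|\,d\mu\,d\mu\geq\int_0^m\!\!\int_0^m|r-r'|\,dr\,dr'=\frac{m^3}3.
\]
The second difference of $H$ with step $\tau/2$ now gives $m^3\tau^2/12\leq2m^2$.
\end{proof}

\begin{lem}[Large collected charge]
\label{lem:Base}
There are regular flows whose excess voltage is an integer multiple of $\delta$ and for which $Q(2)$ is arbitrarily large.
\end{lem}

\begin{proof}
Take $g\equiv\lambda$ and $U=V+K\one_I$, where $\lambda$ is large and $0\leq K\leq\lambda^{2/3}$. The positive constants $c_i$ below depend only on $V$ and $v_0$. By Lemma \ref{lem:Residence}, the charge in flight is at most $\lambda v_0^2\tau/2+24/\tau^2$ for every $\tau>0$. Choosing $\tau=\lambda^{-1/3}$, we obtain $|E|\leq B:=c_1\lambda^{2/3}$.

Let $t\in I$, $0<x<v_0^2/(16B)$, and $v_0/2<v<3v_0/4$. Follow the trajectory through $(x,v)$ at time $t$ backward. Its squared speed changes by at most $v_0^2/8$ before it reaches the cathode. For large $\lambda$, it does so within one unit of time, and with speed in $(0,v_0)$. Thus $f(x,v,t)=\lambda$, and so $W\geq2c_2\lambda^{1/3}$ on $I$. We choose $K$ to be the largest multiple of $\delta$ not exceeding $c_2\lambda^{1/3}$. For large $\lambda$, condition \eqref{eq:Excess} then holds, and \eqref{eq:Speed} gives $\bar v\leq c_3K$.

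Suppose that $Q(2)\leq K/4$. For $s\in I$, let
\[
\Phi(s):=\max\Bigl\{\int_\Omega\chi\,X_\omega(s)\,d\mu:0\leq\chi\leq1,\ \int_\Omega\chi\,d\mu=\frac K2\Bigr\}\in[0,K/2].
\]
The maximizer selects the foremost $K/2$ units of charge. Since $N(0,s)\geq W(s)>K/2$, at least $K/4$ of this charge is in flight. On that part, $N\leq K/2$, and hence $E\geq K/2$. The velocity of an electron jumps downward only at collection, and then by at most $\bar v$. Lemma \ref{lem:Min}, applied to $Y_\omega=-X_\omega$, therefore yields
\[
\Phi''\geq K^2/8-\bar v\,Q'\quad\hbox{on }(1,2).
\]
Integrating against $\min\{s-1,2-s\}$, we find that
\[
K\geq\Phi(1)+\Phi(2)-2\Phi(3/2)\geq K^2/32-c_3K\,Q(2)/2.
\]
Thus $Q(2)\geq c_4K$ for large $\lambda$, whether or not $Q(2)\leq K/4$. Since $K\to\infty$ as $\lambda\to\infty$, the lemma follows.
\end{proof}

\subsection{Replacing voltage by layers of charge}
The next result is the main step in the construction.

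\begin{prop}[Reduction of the excess voltage]
\label{prop:Reduce}
Suppose that a regular flow with data $(g,U)$ has excess voltage $K\geq\delta$ and satisfies $Q(2)>Q_0$. Then there is a regular flow which has excess voltage $K-\delta$ and satisfies $Q(2)>Q_0$.
\end{prop}

\begin{proof}
Let $U_0:=U-\delta\one_I$. By Proposition \ref{prop:Regular}, the two inequalities
\begin{equation}
\label{eq:Open}
Q(2)>Q_0\quad\hbox{and}\quad W>V+K+v_0^2\hbox{ on }I
\end{equation}
hold eventually along any weakly convergent sequence of data, provided that they hold for its limit.

\setcounter{step}{0}
\begin{step}[Intervals without emission]
Divide $I$ into $n$ equal intervals, and let $P$ be the union of their open left halves. Set
\[
g_1(s,v):=\bigl(1+\one_I(s)-2\one_P(s)\bigr)g(s,v),\qquad U_1:=U_0+2\delta\one_P.
\]
Then $g_1=0$ for $s\in P$, and $(g_1,U_1)\to(g,U)$ weakly as $n\to\infty$. We fix $n$ so that the flow with data $(g_1,U_1)$ obeys \eqref{eq:Open}.
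\end{step}

\begin{step}[Intervals without emission or return]
Divide each component of $P$ into $k$ equal intervals. We call their open left halves \emph{windows}, and denote the union of the windows by $P_k$. The function $\vartheta_k:=1+\one_P-2\one_{P_k}$ takes values in $\{0,1,2\}$, vanishes on the windows, and tends weakly to $1$ as $k\to\infty$. Let
\[
\mathcal K:=\{(\gamma,D)\in L^\infty(\Omega)\times L^\infty(0,2):0\leq\gamma\leq2g_1,\ 0\leq D\leq20\delta\}.
\]
This set is convex, and it is compact and metrizable in the weak topology. Given $(\gamma,D)\in\mathcal K$, let $E$ be the field of the regular flow with data $(\gamma,U_0+D)$. These fields are bounded and Lipschitz in $x$, uniformly over $\mathcal K$.

For $\omega\in\Omega$, set $\theta(\omega):=\vartheta_k(t^+_\omega)$ if $\omega$ returns before time $2$ in the field $E$, and $\theta(\omega):=1$ otherwise. On each window $(s_0,s_1)$, let $R$ solve
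\begin{equation}
\label{eq:R}
\ddot R=D+\min\{E(R,t)-D,\,-v_0^2/2\},\quad R(s_0)=R(s_1)=0.
\end{equation}
For large $k$ the windows are short, and \eqref{eq:R} has a unique solution by the contraction principle. Moreover, $R$ and $\dot R$ tend to zero uniformly over $\mathcal K$ as $k\to\infty$. Since $\ddot R\leq-v_0^2/10$, the function $R$ is positive and concave. Hence the mean value $\langle R^4\rangle$ of $R^4$ over the window is at least $\frac15\max R^4$. We define
\[
\hat D:=4\delta R^4/\langle R^4\rangle\hbox{ on each window},\qquad\hat D:=0\hbox{ elsewhere}.
\]
Then $(\gamma,D)\mapsto(\theta g_1,\hat D)$ maps $\mathcal K$ into itself.

This map is continuous. Indeed, along a convergent sequence in $\mathcal K$, Proposition \ref{prop:Regular} shows that $E-D$ converges uniformly. The integral form of \eqref{eq:R} then shows that $R$ and $\hat D$ converge uniformly. In the limiting field, almost every electron is either in flight at time $2$, or absorbed with nonzero speed at a time less than $2$ at which $\vartheta_k$ is continuous. Hence $\theta$ converges almost everywhere. By the Schauder--Tychonoff theorem, there is a fixed point, $(\gamma_k,D_k)$, with $\gamma_k=\theta_kg_1$.
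\end{step}

\begin{step}[Convergence of the fixed points]
The mean value of $D_k$ on each window is $4\delta$, so $U_0+D_k\to U_1$ weakly. We claim that $\gamma_k\to g_1$ weakly. By compactness, it suffices to identify the limit of a weakly convergent subsequence. Along it, the trajectories converge to those of an admissible field, by Proposition \ref{prop:Regular}.

Let $\mathcal O\subset\Omega$ be the open set of electrons which return before time $2$, with nonzero speed, in the limiting field. For almost every $\omega\notin\mathcal O$, we have $\theta_k(\omega)=1$ for large $k$. Now let $\varphi$ be continuous with compact support in $\mathcal O$, and let $S_k$ and $S$ be the maps \eqref{eq:Return}. For large $k$, Liouville's theorem gives
\[
\iint\theta_k\varphi\,v\,dv\,ds=\iint\vartheta_k(s)\,(\varphi\circ S_k^{-1})(s,v)\,v\,dv\,ds,
\]
where $\varphi\circ S_k^{-1}$ is extended by zero. Because the limiting trajectories meet the cathode transversally at both ends, $S_k\to S$ uniformly on the support of $\varphi$, and $S_k^{-1}\to S^{-1}$ pointwise on $S(\mathcal O)$. By dominated convergence, $\varphi\circ S_k^{-1}\to\varphi\circ S^{-1}$ in $L^1$. Since $\vartheta_k\to1$ weakly, the preceding integrals converge to
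\[
\iint\varphi\circ S^{-1}\,v\,dv\,ds=\iint\varphi\,v\,dv\,ds.
\]
Thus $\theta_k\to1$ weakly, which proves the claim.

We now fix a large $k$ for which the flow with data $(\gamma_k,U_0+D_k)$ obeys \eqref{eq:Open}. We call it the \emph{outer flow}, and denote its field by $E$. On $I$, we have $E(0,t)-D_k=U_0-W<-v_0^2$. Since $R$ is small and the Lipschitz constant of $E$ is independent of $k$, equation \eqref{eq:R} reduces to $\ddot R=E(R,t)$.
\end{step}

\begin{step}[The region below $R$ is empty]
The outer flow emits no charge during a window, because $g_1$ vanishes there. None of its charge returns during a window, because $\theta_k$ vanishes for such electrons. Suppose that an electron with $\gamma_k(\omega)>0$ is in flight with $X_\omega<R$ at some time in a window. As $k$ is large, \eqref{eq:Speed} shows that it cannot reach the anode during that window. It is therefore in flight throughout the window, and $X_\omega-R\geq0$ at both endpoints. On a maximal interval where $X_\omega-R<0$, we have
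\[
(X_\omega-R)''=E(X_\omega,t)-E(R,t)\leq0.
\]
But a concave function with zero boundary values cannot be negative. Hence the outer flow has no charge in $0<x<R(t)$, and
\begin{equation}
\label{eq:Uniform}
E(x,t)=\ddot R(t),\quad 0\leq x\leq R(t),
\end{equation}
for almost every $t\in P_k$.
\end{step}

\begin{step}[Insertion of the layers]
On each window, there is a constant $\beta>0$ such that $D_k=\psi(R)$, where $\psi(y):=\beta^2y_+^4/2$. Write $y:=R(t)-x$. For $x\geq0$ and $t$ in the window, define
\[
f_*(x,v,t):=3\beta\,\one_{\{y>0,\ |v-\dot R(t)|<\beta y^2\}}.
\]
We set $f_*:=0$ outside the windows. The charge density of $f_*$ is $6\beta^2y_+^2=\psi''(y)$. Thus $f_*$ contributes $\psi'(y)$ to $N$, and $\psi(R)=D_k$ to $\int_0^1N\,dx$. Add $f_*$ to the outer flow, and replace the voltage $U_0+D_k$ by $U_0$. By \eqref{eq:Field}, the resulting field is
\[
E_*(x,t)=E(x,t)-\psi'(R(t)-x)
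\]
on the windows, and $E_*=E$ elsewhere. This field is admissible.

By Step 4, the trajectories of the outer flow are also trajectories of $E_*$. In the region $0<x<R(t)$, identity \eqref{eq:Uniform} shows that the equation of motion is $\ddot y=\psi'(y)$, which conserves $\dot y^2/2-\psi(y)$. The set where $f_*\neq0$ is precisely the set where this quantity is negative. Trajectories in this set cannot reach $y=0$. Since $R$ vanishes at the endpoints of the window, each of them begins and ends at the cathode within the window. Their emission speeds are at most
\[
|\dot R|+\sqrt{2D_k}\leq|\dot R|+\sqrt{4/5}\,v_0<v_0.
\]
Therefore $E_*$ is the field of the regular flow with voltage $U_0$ and with inflow $\gamma_k(s,v)+f_*(0,v,s)$. The layers leave $Q$ unchanged and do not decrease $W$, so this flow obeys \eqref{eq:Open}.
\end{step}
In particular, it has excess voltage $K-\delta$ and satisfies $Q(2)>Q_0$.
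\end{proof}

\subsection{Construction of periodic solutions}
It remains to empty the gap in a time which does not depend on the flow.

\begin{proof}[Proof of Theorem \ref{thm:Unbounded}]
Let $T_*:=2+12/\sqrt V$. By Lemma \ref{lem:Base} and finitely many applications of Proposition \ref{prop:Reduce}, there is a regular flow on $[0,2]$ with $U\equiv V$ and $Q(2)>JT_*$. We continue it to $[0,T_*]$ with the same voltage and with no further emission.

For $t\geq2+7/\sqrt V$, Lemma \ref{lem:Residence} shows that the charge in flight is less than $V/2$, and so $E\geq V/2$ by \eqref{eq:Field}. A path with $\ddot X\geq V/2$ cannot remain in $[0,1]$ for longer than $4/\sqrt V$. Hence the gap is empty at time $T_*$, as it is at time zero. The $T_*$-periodic extension of this flow solves \eqref{eq:VP}, and its mean current is $Q(T_*)/T_*>J$.
\end{proof}

\appendix
\section{Existence, uniqueness, and weak continuity of regular flows}
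\label{app:Regular}
The existence and uniqueness assertions in Proposition \ref{prop:Regular} are known \cite{Bostan}. We include a proof because the same estimate also gives continuity under weak convergence of the data.

\begin{lem}[Dependence of the charge on the trajectories]
\label{lem:Lipschitz}
Let $E$ and $E'$ be admissible fields bounded by $B$. Suppose that their trajectories on $\RR$, with equal initial conditions, differ by at most $\eps$ in position and velocity up to time $t$. Then
\[
\bigl|N[E,g](x,t)-N[E',g](x,t)\bigr|\leq C\eps,\quad 0\leq x<1,
\]
where $C$ depends only on $T$, $v_0$, $B$, and $\|g\|_\infty$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. At time $t$, an emitted electron is in flight, returned, or collected. Those with the same status in both fields contribute to the difference only if they are in flight within distance $\eps$ of $x$. Their charge is $O(\eps)$.

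Suppose that the status of an electron differs. By symmetry, we may assume that its path $X'$ in the field $E'$ is absorbed first, at a time $s_1\leq t$ and at an electrode $z\in\{0,1\}$. Then its path $X$ in the field $E$ is not absorbed at $z$ by time $t$. At time $s_1$, the path $X$ is within $\eps$ of $z$, and its velocity away from $z$ is at most $\eps$.

If this velocity is negative throughout $[s_1,t]$, then $X$ is in flight within $\eps$ of $z$ at time $t$. Such electrons have charge $O(\eps)$. Otherwise, at the first time in $[s_1,t]$ when this velocity is nonnegative, $(X,\dot X)$ is within $2\eps$ of $(z,0)$. At the next time of the form $t-i\eps$, with $i\geq0$ an integer, the electron is in flight within $O(\eps)$ of $(z,0)$. There are at most $T/\eps+1$ such times. Since $f\leq\|g\|_\infty$, each of them accounts for a charge $O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Regular}]
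Let $B:=\|U\|_\infty+\mu(\Omega)$, and let $\Lambda$ be the Lipschitz constant for $N[E,g]$ obtained from \eqref{eq:Speed}. Consider the $\Lambda$-Lipschitz functions $N$ which are nonincreasing in $x$ and take values in $[0,\mu(\Omega)]$. They form a complete metric space in the uniform norm. Each of them defines an admissible field $E$ by \eqref{eq:Field}, with $|E|\leq B$, and $N\mapsto N[E,g]$ maps this space into itself. Gronwall's inequality and Lemma \ref{lem:Lipschitz} give
\[
\|N[E,g](\cdot,t)-N[E',g](\cdot,t)\|_\infty\leq C\int_0^t\|N(\cdot,s)-N'(\cdot,s)\|_\infty\,ds.
\]
An iterate of the map is therefore a contraction, which proves existence and uniqueness.

To identify the null sets, we keep the field fixed and measure charge using $g\equiv1$. Consider an electron whose flight lasts longer than $\eps$ and ends with zero speed at an electrode $z$. At some integer multiple of $\eps$, it is in flight within $O(\eps)$ of $(z,0)$. As in the proof of Lemma \ref{lem:Lipschitz}, these electrons have charge $O(\eps)$. Similarly, those whose flight lasts longer than $\eps$ and ends at a prescribed time $t$ are within $O(\eps)$ of an electrode at time $t-\eps$, and so have charge $O(\eps)$. Letting $\eps\downarrow0$ shows that both sets are null.

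Finally, let $(g_k,U_k)\to(g,U)$ weakly. The functions $N_k$ are uniformly Lipschitz, so a subsequence converges uniformly to a limit, $N_\infty$. Define $E_\infty$ from $U$ and $N_\infty$ by \eqref{eq:Field}. By Gronwall's inequality, the trajectories of $E_k$ and $E_\infty$ differ in $C^1[0,T]$ by at most
\[
C\|N_k-N_\infty\|_\infty+C\sup_{t\leq T}\Bigl|\int_0^t(U_k-U)\,ds\Bigr|,
\]
which tends to zero. Lemma \ref{lem:Lipschitz} now gives $N_k-N[E_\infty,g_k]\to0$, while weak convergence gives $N[E_\infty,g_k]\to N[E_\infty,g]$ pointwise. Hence $N_\infty=N[E_\infty,g]$. By uniqueness, $N_\infty=N$, and the whole sequence converges.
\end{proof}

\end{document}
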